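\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}

\title{Undecidability of Polynomial Solutions\\ of Third-Order Algebraic Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Size analysis of functional programs leads to nonlinear recurrences and asks for their polynomial solutions. Degree bounds for such solutions are known for linear equations and for special nonlinear ones. We prove that no general method exists, already at order three. For any field $K$ of characteristic zero, it is undecidable whether a single equation $F(x,P(x),\ldots,P(x+3))=0$ with integer coefficients has a solution $P\in K[x]$. In particular, the least degree of a solution has no computable bound.

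Over $\R$ and $\C$ the problem is decidable at order one, so only order two is left. We show that an algorithm for order two would solve Hilbert's tenth problem in two unknowns.

The proof rests on two results of separate interest. The first is an undecidable problem about binomial coefficients in just one unknown. The second removes $k$ parameters from a first-order linear equation, raising its order by exactly the unavoidable amount $k$ at most, and introducing no spurious polynomial solutions.
\end{abstract}

\section{Introduction}

We study the existence of polynomial solutions of \emph{algebraic difference equations}
\begin{equation}\label{ade}
F\bigl(x,\,P(x),\,P(x+1),\,\ldots,\,P(x+\rho)\bigr)=0 ,
\end{equation}
where $F$ is a nonzero polynomial with integer coefficients. Such an equation is said to have \emph{order} at most $\rho$.

\subsection{Recurrences in size analysis}

Shkaravska, van Eekelen and van Kesteren \cite{SEK09} give a type system in which the length of a function's result is a polynomial in the lengths of its arguments. Their inference procedure tries the degrees $0,1,2,\ldots$ in turn, and runs forever if no polynomial fits. In their Section 5.1 they discuss the alternative of solving the recurrences produced by the typing rules. These recurrences are nonlinear, since sizes returned by recursive calls may be multiplied.

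Once a degree is fixed, the coefficients of a solution satisfy a finite system of algebraic equations. What is missing is a bound on the degree. Shkaravska and van Eekelen took up this problem for equations in one variable \cite{SE14,SE21}, and found bounds under sufficient conditions. The general case remained open.

\subsection{Exploring polynomial solutions}

A single equation can have solutions of every degree. For instance,
\[
(x+1)\bigl(P(x+2)-P(x+1)\bigr)P(x)=x\bigl(P(x+1)-P(x)\bigr)P(x+1)
\]
says that $x\,(P(x+1)-P(x))/P(x)$ is a constant, and $P=x(x+1)\cdots(x+d-1)$ solves it with constant $d$. The equation thus hides a parameter, which has to be a natural number if the solution is to be a nonzero polynomial. One may still hope to bound the \emph{least} degree of a solution. Our main result shows that this is impossible when there is room for just one more parameter.

\begin{thm}\label{main}
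From a polynomial $D\in\Z[z_1,\ldots,z_r]$ one can compute an equation \eqref{ade} of order at most three with the following property. For every field $K$ of characteristic zero, the equation has a solution in $K[x]$ if and only if $D$ has a zero in $\N^r$.
\end{thm}

Together with section \ref{orders}, this gives the following picture over $\R$ and $\C$.
\begin{center}
\begin{tabular}{ll}
order & existence of a polynomial solution\\ \hline
$\le 1$ & decidable, by a classical argument\\
$2$ & at least as hard as deciding if a plane curve has an integer point\\
$\ge 3$ & undecidable
\end{tabular}
\end{center}
Over these two fields the problem is decidable for each fixed degree of $P$. So the undecidability comes from the degree alone.

\subsection{Related work on polynomial solutions}

For linear equations the degree of a solution can be bounded, see \cite{Abr89,Pet92}. Algorithms for autonomous nonlinear equations of order one are given in \cite{FGH08,VZ19}. In \cite{SE14} the authors consider nonlinear equations in which only the free term depends on $x$. Their bound covers equations with two shifts, and quadratic equations with three consecutive shifts. In \cite{SE21} they analyse quadratic equations with constant coefficients, and give a sufficient condition for a bound when the coefficients are polynomials.

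On the negative side, Denef and Lipshitz \cite{DL84} reduce Hilbert's tenth problem to questions on power series solutions of differential equations. Abramov \cite{Abr10} proves that one cannot decide whether a linear difference equation with parameters has a polynomial solution for some parameter values. From these works we take the idea of forcing a parameter to be an integer through the existence of a solution. Undecidability is also known for linear equations in many variables \cite{AP12} and for systems solved in real sequences \cite{PSW19}.

Reductions in the style of \cite{DL84,Abr10} spend one parameter for each unknown of a Diophantine equation. Undecidability of \eqref{ade} for \emph{some} large order is therefore to be expected, although we have not seen it stated. Even with Matiyasevich's nine-unknown theorem \cite{Jon82}, this route leads to an order of about ten. Order three leaves room for only two parameters, and two new steps are needed.

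Firstly, all the Diophantine unknowns must fit into one parameter. We store them as digits of a number and test the digits through Kummer's theorem, as in the nine-unknown proof \cite{Jon82}. From that proof we also take the device of collecting the value of $D$ in a single digit of a power of the code. There, however, the base and the code are separate unknowns. We read the base off the code itself.

Secondly, eliminating parameters at the lowest possible order creates solutions along which the parameters vary. We exclude these by a general-position argument.

\subsection{Content of the paper}

Section \ref{prelim} collects the facts we use. In section \ref{coding} we reduce Hilbert's tenth problem to a congruence for binomial coefficients in one unknown. In section \ref{linear} this congruence is turned into a first-order linear equation with two parameters, and in section \ref{elim} the parameters are eliminated. Section \ref{orders} proves Theorem \ref{main} and treats orders one and two. Section \ref{concl} lists what remains open.

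\section{Equations}\label{prelim}

Throughout, $\N=\{0,1,2,\ldots\}$, and $v(a)$ is the exponent of $2$ in a nonzero integer $a$. We use three standard results.
\begin{itemize}
\item It is undecidable whether a given $D\in\Z[z_1,\ldots,z_r]$ has a zero in $\N^r$ \cite{Mat93}.
\item (Kummer \cite{Kum52}.) For $a,b\in\N$, the number $v\bigl(\binom{a+b}{a}\bigr)$ equals the number of carries in the binary addition of $a$ and $b$.
\item The first-order theories of algebraically closed fields of characteristic zero and of real closed fields are complete and decidable. Images and Zariski closures of constructible sets defined over $\Q$ are computable.
\end{itemize}

We also need the usual description of the zeros of a solution of a first-order linear equation.

\begin{lemma}\label{roots}
Let $K$ be a field of characteristic zero, let $u_i,v_j\in K$, and let $Z\in K(x)$ be nonzero with
$Z(x+1)\prod_j(x+v_j)=Z(x)\prod_i(x+u_i)$.
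For every $\xi\in K$, the order of $Z$ at $-\xi$ is
\[
\#\{j:\ \xi-v_j\in\N\}-\#\{i:\ \xi-u_i\in\N\}.
\]
\end{lemma}

\begin{proof}
Let $o(\xi)$ be this order. Comparing the two sides at $x=-\xi$ gives
$o(\xi)-o(\xi-1)=\#\{j:v_j=\xi\}-\#\{i:u_i=\xi\}$.
Sum these identities over $\xi,\xi-1,\xi-2,\ldots$, noting that $o$ has finite support.
\end{proof}

\section{Coding by One Unknown}\label{coding}

\begin{thm}\label{one}
From $D\in\Z[z_1,\ldots,z_r]$ one can compute a list $a_1,\ldots,a_s\in\Z[x]$, containing $x^2$ and $x^3$, with the following property. Call $n\in\N$ \emph{good} if all $a_i(n)\ge0$ and
\[
H(n):=\prod_{i=1}^{s}\binom{n+a_i(n)}{n}\equiv 2 \pmod 4 .
\]
If there is a good $n$, then $D$ has a zero in $\N^r$. If $D$ has a zero in $\N^r$, then there is an even good $n$.
\end{thm}

A zero $(z_1,\ldots,z_r)$ will be coded by
\[
n=X+2z_1X^{e_1}+\cdots+2z_rX^{e_r}+2X^{G}+2X^{E},
\]
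where $X=2^k$ is large and the exponents are fixed. The base $X$ is not available as an unknown. However, the lowest $1$-bit of $n^u$ is at position $uk$, so the powers of $n$ mark the boundaries between the digits. The top bit of $n$ will be used to test signs. The digit at $X^G$ serves to prove that the lowest digit of $n$ is $1$.

\subsection{Bits}

Bit $j$ of an integer $a$, possibly negative, is $\lfloor a/2^j\rfloor \bmod 2$. We write $a\perp b$ if $a$ and $b$ have no common $1$-bit. For $a,b\in\N$ this means that adding them produces no carry. Residues ``$a \bmod m$'' are taken in $[0,m)$.

\begin{lemma}\label{cover}
Let $M,B$ be nonzero integers with $v(M)<v(B)$. Every position $j\ge v(M)$ is a $1$-bit of $M$ or of $-M$. Every position $j$ with $v(M)\le j\le v(B)$ is a $1$-bit of $M$, $B$ or $B-M$.
\end{lemma}

\begin{proof}
The numbers $M$ and $-M$ share the $1$-bit $v(M)$ and have opposite bits above it. The numbers $B-M$ and $-M$ have the same bits below $v(B)$, and $v(B)$ is a $1$-bit of $B$.
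\end{proof}

Nothing is assumed here about the higher bits of $M$ and $B$. This is why we can use powers of $n$ in place of powers of $X$.

\subsection{Positions and masks}

We may assume that $r\ge 1$ and that $D$ is not constant. Put
\[
\Phi(y_1,\ldots,y_r)=1-2\bigl(2^{\deg D}D(y_1/2,\ldots,y_r/2)\bigr)^2,\qquad \delta=\deg\Phi .
\]
The polynomial $\Phi$ has integer coefficients and takes odd values on $\Z^r$. For $z\in\Z^r$ we have $\Phi(2z)>0$ if and only if $D(z)=0$. Define
\[
b_i=(\delta+1)^{r+1}+(\delta+1)^i\ \ (1\le i\le r),\qquad
b_{r+1}=2\delta b_r+1,\qquad b_{r+2}=3b_{r+1}+1 .
\]
Fix an odd integer $q\ge b_{r+2}+2\delta+6$, and set
\[
e_0=1,\qquad e_j=2+qb_j,\qquad d_j=e_j-1=1+qb_j\qquad(1\le j\le r+2).
\]
Write $G=e_{r+1}$ and $E=e_{r+2}$. Then $G$ is odd and $E=3G+q-4$. We consider numbers of the form
\begin{equation}\label{form}
n=y_0X+\sum_{j=1}^{r+2}y_jX^{e_j}=X\Bigl(y_0+\sum_{j=1}^{r+2}y_jX^{d_j}\Bigr),\qquad 0\le y_j<X .
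\end{equation}

\begin{lemma}\label{avoid}
Fix $y_0=1$ and $y_1,\ldots,y_{r+2}$, and regard $n$ as a polynomial in $X$. Let $u\ge2$ be congruent to $2$ or $3$ modulo $q$, and let $1\le l\le r+2$. The coefficient of $X^{e_l}$ in $n^u$ is $1$ if $u=e_l$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Every exponent in $n^u$ is $u$ plus a sum of numbers $d_j$. Each $d_j$ exceeds $2q$ and is $1$ modulo $q$. A nonempty such sum that does not exceed $E$ has at most $b_{r+2}$ summands, so it is neither $0$ nor $-1$ modulo $q$. But $e_l-u$ is $0$ or $-1$ modulo $q$. Hence only the empty sum can contribute.
\end{proof}

\begin{lemma}\label{test}
One can compute $T\in\Z[x]$, divisible by $x^{G+1}$, and a power of two $X_0\ge16$, such that the following holds. If $X\ge X_0$ and $n$ has the form \eqref{form} with $y_0=1$, then $T(n)\equiv S\pmod{X^{E+1}}$ for an integer $S$ with $0<|S|<X^E$ that has the sign of $\Phi(y_1,\ldots,y_r)$.
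\end{lemma}

\begin{proof}
For $\mu\in\N^r$ put $|\mu|=\sum\mu_i$ and
$\omega(\mu)=\sum\mu_id_i=|\mu|+q\sum\mu_ib_i$.
If $|\mu|\le\delta$, then the nonzero digits of $\sum\mu_ib_i$ in base $\delta+1$ are among $\mu_1,\ldots,\mu_r,|\mu|$, which stand in positions $1,\ldots,r+1$. So this sum determines $\mu$ and is less than $(\delta+1)^{r+2}$. If $|\mu'|>\delta$, then $\sum\mu'_ib_i\ge(\delta+1)^{r+2}$. Thus, for $|\mu|\le\delta$ and any $\mu'\ne\mu$,
\begin{equation}\label{sep}
|\omega(\mu)-\omega(\mu')|\ge q-\delta,\qquad\text{and}\qquad
\omega(\mu')>\omega(\mu)\ \text{ if }|\mu'|>\delta .
\end{equation}
For $|\mu|\le \delta$ we also have $\omega(\mu)+\delta+2<d_{r+1}$.

Let $p=E-\delta-2$. Then $p\ge3G$, so $p-\omega(\mu)>G$ for $|\mu|\le\delta$. Write $\Phi=\sum_\mu\Phi_\mu y^\mu$, and let $m_\mu>0$ be the coefficient of $y^\mu$ in $(1+y_1+\cdots+y_r)^{p-\omega(\mu)}$. Let $\lambda$ be a positive common multiple of the $m_\mu$, and put
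\[
T(x)=\sum_{|\mu|\le\delta}\frac{\lambda\Phi_\mu}{m_\mu}\,x^{p-\omega(\mu)} .
\]
Expand $n^{p-\omega(\mu)}$. A term that involves $y_{r+1}$ or $y_{r+2}$ carries a power of $X$ with exponent at least $p-\omega(\mu)+d_{r+1}>E$. Any other term is a multiple of $y^{\mu'}X^{p-\omega(\mu)+\omega(\mu')}$. For $\mu'=\mu$ it equals $m_\mu y^\mu X^p$. For $\mu'\ne\mu$, by \eqref{sep}, either the exponent exceeds $E$, or it is at most $p-q+\delta$ and $|\mu'|\le\delta$. Hence $T(n)$ is congruent modulo $X^{E+1}$ to
\[
S=\lambda\Phi(y)X^p+S_0,\qquad\text{where}\quad
|\lambda\Phi(y)|\le cX^\delta,\quad |S_0|\le cX^{p-q+2\delta},
\]
for a computable constant $c$ depending only on $D$. Take $X_0>\max(15,c+1)$. Then $|S_0|<X^p$ and $|S|<X^{p+\delta+1}<X^E$. As $\Phi(y)\neq0$, the claim follows.
\end{proof}

For $0\le i\le r+1$ put
\[
B_i=\sum_{j=i+1}^{r+2}x^{e_j},\qquad
M_i=x^{e_i+1}\ \ (i\le r),\qquad M_{r+1}=4x^{G}.
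\]
The \emph{masks} are the following polynomials.
\begin{itemize}
\item[(M0)] The constant $X_0-1$.
\item[(M1)] $4x^E$ and $-4x^E$.
\item[(M2)] $M_i$, $B_i$ and $B_i-M_i$, for $0\le i\le r+1$.
\item[(M3)] $x^3$, $8x^{3G}$ and $x^3-8x^{3G}$.
\item[(M4)] $T$.
\end{itemize}
Note that $M_0=x^2$. Call $n\ge1$ \emph{admissible} if $n\perp a(n)$ for every mask $a$, and the addition of $n$ and $2n^E$ produces exactly one carry.

\subsection{Soundness of the coding}

\begin{lemma}\label{sound}
If there is an admissible $n$, then $D$ has a zero in $\N^r$.
\end{lemma}

\begin{proof}
Let $k=v(n)$, $X=2^k$ and $m=n/X$. By (M0) we have $X\ge X_0$.

\emph{The shape of $n$.} We have $v(n^u)=uk$, and so $v(B_i(n))=e_{i+1}k$. By Lemma \ref{cover}, the masks (M1) and (M2) force the bits of $n$ to vanish on the intervals
\[
[(e_i+1)k,\ e_{i+1}k]\quad(0\le i\le r),\qquad [Gk+2,\ Ek],\qquad [Ek+2,\ \infty).
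\]
So $n$ has the form \eqref{form}, with $y_0$ odd, $y_1,\ldots,y_r$ even, and $y_{r+1},y_{r+2}\in\{0,2\}$. Since adding $n$ and $2n^E$ produces a carry, these numbers share a $1$-bit. It can only be bit $Ek+1$, so $y_{r+2}=2$. This bit must be $0$ in the value of every mask $a$, that is,
\begin{equation}\label{top}
a(n)\bmod 4X^E<2X^E .
\end{equation}

\emph{The lowest digit is $1$.} Let $n'=n-2X^E$. Then $0<n'<(2+1/X)X^G$, so $n'^3<9X^{3G}<4X^E$. As $n$ and $n'$ are even, $n^3\equiv n'^3\pmod{4X^E}$. Let $\rho_1$ and $\rho_2$ be the residues of $8n^{3G}$ and $n^3-8n^{3G}$ modulo $4X^E$. By \eqref{top} their sum is less than $4X^E$, so it equals $n'^3$. Hence $\rho_1<9X^{3G}$.

Now $8n^{3G}=8X^{3G}m^{3G}$ with $m$ odd, and $16X^{3G}$ divides $4X^E$. So $\rho_1$ is an odd multiple of $8X^{3G}$, and therefore $\rho_1=8X^{3G}$. This says that $m^{3G}\equiv1$ modulo $X^{E-3G}/2$, and in particular modulo $X$. The units modulo $X$ form a $2$-group and $3G$ is odd. Hence $m\equiv1\pmod X$, which means that $y_0=1$.

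\emph{The equation holds.} Lemma \ref{test} now applies. If $S<0$, then $T(n)\bmod 4X^E=4X^E+S>2X^E$, contrary to \eqref{top}. So $\Phi(y_1,\ldots,y_r)>0$, and $(y_1/2,\ldots,y_r/2)\in\N^r$ is a zero of $D$.
\end{proof}

\subsection{Completeness of the coding}

\begin{lemma}\label{complete}
If $D$ has a zero $z\in\N^r$, then there are arbitrarily large even admissible numbers.
\end{lemma}

\begin{proof}
In \eqref{form} take $y_0=1$, $y_i=2z_i$ for $1\le i\le r$, $y_{r+1}=y_{r+2}=2$, and $X=2^k$ with $k$ large. Call the positions $ek,\ldots,ek+k-1$ \emph{block $e$}. The $1$-bits of $n$ are bit $k$ and some bits in the blocks $e_1,\ldots,e_{r+2}$, never the lowest bit of such a block.

Clearly $n\perp X_0-1$. The values of (M1) are divisible by $4X^E>n$, so they share no $1$-bit with $n$. All the other masks are divisible by $x^2$, so their values miss bit $k$.

Let $a$ be one of those masks, expand $a(n)$ as a polynomial in $X$, and truncate it after the term $X^{e_l}$. Suppose that the coefficient of $X^{e_l}$ is $0$ or $1$, and that the truncation is zero or has a positive leading coefficient. Then for large $X$ we have $a(n)\bmod X^{e_l+1}<2X^{e_l}$, so $a(n)$ and $n$ share no $1$-bit in block $e_l$. We verify this with Lemma \ref{avoid}.
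\begin{itemize}
\item For $x^3$, for $B_i$, and for $M_i$ with $i\le r$, all coefficients are nonnegative, and that of $X^{e_l}$ is $0$ or $1$.
\item For $B_i-M_i$ with $i\le r$, the truncation is zero if $l\le i$. If $l>i$, the coefficient of $X^{e_l}$ is $1$.
\item The values of $M_{r+1}$ and $B_{r+1}-M_{r+1}$ are divisible by $4X^G$, so only block $E$ matters. The first has nonnegative coefficients and no term $X^E$. In the second, the coefficient of $X^E$ is $1$.
\item Since $E-3G<d_1$, the only term of $8n^{3G}$ of degree at most $E$ is $8X^{3G}$, and $G<3G<E$. This settles $8x^{3G}$. In $n^3-8n^{3G}$ this term cancels the contribution $(2X^G)^3$ to $n^3$. The remaining coefficients up to degree $E$ are nonnegative, and they vanish at every $e_l$.
\end{itemize}
For $T$ we use Lemma \ref{test} instead. The value $T(n)$ is divisible by $X^{G+1}$, and $T(n)\bmod X^{E+1}=S<X^E$, because $\Phi(2z)>0$. So $n\perp T(n)$.

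Finally, $2n^E\equiv2X^E\pmod{X^{E+1}}$, and the top bit of $n$ is bit $Ek+1$. So adding $n$ and $2n^E$ produces exactly one carry.
\end{proof}

\subsection{From masks to binomial coefficients}

\begin{proof}[Proof of Theorem \ref{one}]
For a mask $a$, put $a^*=a$ if its leading coefficient is positive, and $a^*=-a-1-x$ otherwise. The bits of $-a(n)-1$ are the opposites of those of $a(n)$. So in the second case $n\perp a(n)$ says that every $1$-bit of $n$ is a $1$-bit of $-a(n)-1=n+a^*(n)$. In both cases we obtain two implications.
\begin{itemize}
\item If $a^*(n)\ge0$ and $n\perp a^*(n)$, then $n\perp a(n)$.
\item If $n\perp a(n)$, and $n$ is so large that $a(n)$ has the sign of the leading coefficient of $a$, then $a^*(n)\ge0$ and $n\perp a^*(n)$.
\end{itemize}
Let the list $a_1,\ldots,a_s$ consist of one copy of $2x^E$ and two copies of each $a^*$. By Kummer's theorem, $H(n)\equiv2\pmod4$ if and only if $2n^E$ contributes one carry and no $a^*(n)$ contributes any. Also $H(0)=1$ whenever it is defined, so $0$ is not good. Thus good numbers are admissible, and large admissible numbers are good. Apply Lemmas \ref{sound} and \ref{complete}.
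\end{proof}

\section{A Linear Equation with Two Parameters}\label{linear}

Let $a_1,\ldots,a_s$ be given by Theorem \ref{one}. When all $a_i(n)$ are natural numbers, the polynomial
\[
Y(x)=\prod_{i=1}^s\binom{x+a_i(n)}{a_i(n)}^{2}
\]
satisfies a first-order linear equation, and has $Y(0)=1$ and $Y(n)=H(n)^2$. To test the congruence for $H(n)$, we multiply $Y$ by a polynomial of degree $2e$, where $16e+4$ is meant to be $H(n)^2$. Its existence forces $2e$ to be an integer. It is symmetric about $n/2$, so it does not disturb the ratio of the values at $n$ and $0$.

Let $n$ and $h$ be parameters and let $R(x)$ be the unknown. We abbreviate
\[
e=\frac{nh-3}{16},\qquad y(x)=1+hx+x(x-n)R(x),
\]
so that $y(0)=1$ and $y(n)=1+nh=16e+4$. Consider the equation
\begin{equation}\label{lin}
(x+1)^{2s}\,(2x-n+1-2e)\;y(x+1)=\prod_{i=1}^s\bigl(x+1+a_i(n)\bigr)^2\,(2x-n+1+2e)\;y(x).
\end{equation}
It is linear and of order one in $R$. For all $n$ and $h$, the coefficient of $R(x+1)$ is a nonzero polynomial in $x$.

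\begin{prop}\label{twopar}
\begin{itemize}
\item[(a)] If $D$ has a zero in $\N^r$, then \eqref{lin} has a solution $R\in\Q[x]$ for some positive rationals $n,h$.
\item[(b)] If $K$ has characteristic zero and \eqref{lin} has a solution $R\in K[x]$ for some $n,h\in K$, then $D$ has a zero in $\N^r$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Take an even good $n$. Then $n>0$ and $H(n)^2\equiv4\pmod{16}$. Put $h=(H(n)^2-1)/n$, so that $e=(H(n)^2-4)/16\in\N$. The polynomial
\[
Z(x)=\prod_{j=0}^{2e-1}(2x-n+1-2e+2j)
\]
satisfies $Z(n-x)=Z(x)$ and
\begin{equation}\label{sym}
(2x-n+1-2e)\,Z(x+1)=(2x-n+1+2e)\,Z(x).
\end{equation}
Its value $Z(0)$ is a product of odd integers, so it is not zero. Thus $y=YZ/Z(0)$ satisfies \eqref{lin}, with $y(0)=1$ and $y(n)=H(n)^2=1+nh$. Hence $y-1-hx$ is divisible by $x(x-n)$, and the quotient is the required $R$.

(b) The polynomial $y$ is nonzero, since $y(0)=1$. Apply Lemma \ref{roots} to it with $\xi=1+a_i(n)$. This $\xi$ occurs at least twice among the numbers $u$ of the lemma, and the order of $y$ at $-\xi$ is nonnegative. So at least two of the numbers $v_j$ lie in $\xi-\N$. All but one of the $v_j$ equal $1$, and therefore $a_i(n)\in\N$. This holds for every $i$. In particular $n^2,n^3\in\N$, which gives $n\in\N$.

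Now $Y$ is defined, and the nonzero rational function $Z=y/Y$ satisfies \eqref{sym}. We have $2e\in\Z$, since otherwise Lemma \ref{roots} would give $Z$ infinitely many zeros. Direct substitution shows that $Z(n-x)$ satisfies \eqref{sym} as well. So $Z(n-x)/Z(x)$ is a periodic rational function, and hence a constant $\varepsilon$. Reflecting twice shows that $\varepsilon=\pm1$. As $Z(0)=1$, we get
\[
\varepsilon H(n)^2=Y(n)Z(n)=y(n)=16e+4\equiv4\pmod 8 .
\]
Hence $H(n)\equiv2\pmod4$, and $n$ is good. By Theorem \ref{one}, $D$ has a zero in $\N^r$.
\end{proof}

In particular, the problem shown undecidable in \cite{Abr10} is already undecidable for inhomogeneous equations of order one with two parameters.

\section{Eliminating the Parameters}\label{elim}

The solutions of a first-order equation with $k$ parameters depend on $k+1$ constants. So $k+2$ consecutive values of a solution satisfy an algebraic relation, which is an equation of order $k+1$. The difficulty is that this equation may have other polynomial solutions.

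For instance, eliminating $\theta$ from $P=\theta x+\theta^2$ gives $P=x\,\Delta P+(\Delta P)^2$, where $\Delta P=P(x+1)-P(x)$. This equation is also solved by $(1-4x^2)/16$, along which the ``parameter'' $\theta=-x/2-1/4$ moves with $x$.

We prevent this by adding to the unknown a term that has poles at several values of each parameter. A parameter that moves algebraically with $x$ must take all these values, and it can take them only at $x=\infty$. It must then have many branches, which general position rules out.

\begin{thm}\label{elimthm}
Let $V\subseteq\A^m$ be an absolutely irreducible closed subvariety of dimension $k$, defined over $\Q$. Let $\alpha,\beta,\gamma\in\Q[x,\theta_1,\ldots,\theta_m]$, where $\alpha(\cdot,\theta)\ne0$ for every $\theta\in V$, and consider
\begin{equation}\label{par}
\alpha(x,\theta)R(x+1)-\beta(x,\theta)R(x)=\gamma(x,\theta).
\end{equation}
One can compute an equation \eqref{ade} of order at most $k+1$ with the following properties.
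\begin{itemize}
\item[(a)] If \eqref{par} has a solution in $\Q[x]$ for some $\theta\in V$ with nonnegative rational coordinates, then \eqref{ade} has a solution in $\Q[x]$.
\item[(b)] If $K$ is algebraically closed of characteristic zero and \eqref{ade} has a solution in $K[x]$, then \eqref{par} has a solution in $K[x]$ for some $\theta\in V(K)$.
\end{itemize}
\end{thm}

\begin{proof}
Put $\rho=k+1$ and $M=\rho+3$. Choose a set $C$ of $M$ negative integers such that $V$ lies in no hyperplane $\theta_i=c$ with $c\in C$. Let $V'$ be the complement of these hyperplanes in $V$. The functions $\theta_i$ and $1/(\theta_i-c)$, for $1\le i\le m$ and $c\in C$, define a closed embedding $\varphi=(\varphi_1,\ldots,\varphi_N)\colon V'\to\A^N$.

\emph{Step 1: the variety of consecutive values.}
Let $I^\circ$ be the set of points $(t,\theta,w_0,\ldots,w_\rho)\in\A^1\times V'\times\A^{\rho+1}$ such that, for $0\le j<\rho$, we have $\alpha(t+j,\theta)\ne0$ and
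\begin{equation}\label{window}
\alpha(t+j,\theta)\,w_{j+1}-\beta(t+j,\theta)\,w_j=\gamma(t+j,\theta).
\end{equation}
Through $(t,\theta,w_0)$ it is isomorphic to a nonempty open subset of $\A^1\times V'\times\A^1$. Its closure $I$ is therefore irreducible of dimension $\rho+1$. The equations \eqref{window} hold on $I$, and each fibre of $I$ over the $t$-line has dimension at most $\rho$.

By means of $\varphi$ we regard $I$ as a closed subset of $\A^1\times\A^{N+\rho+1}$. Let $\bar I$ be its closure in $\A^1\times\PP^{N+\rho+1}$. The part $I_\infty=\bar I\setminus I$ has dimension at most $\rho$. We write its points as $(t,[0:\xi:w])$, with $\xi\in\A^N$ and $w\in\A^{\rho+1}$.

\emph{Step 2: a general projection.}
For a tuple $u=(u_1,\ldots,u_N)$ of polynomials of degree at most $\rho$, put
\[
W(x,\theta)=\sum_{a=1}^N u_a(x)\varphi_a(\theta),\qquad
U(t)=\bigl(u_a(t+j)\bigr)_{0\le j\le\rho,\ 1\le a\le N},
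\]
and define $\pi\colon I\to\A^1\times\A^{\rho+1}$ by $\pi(t,\theta,w)=(t,\,w+U(t)\varphi(\theta))$. For each fixed $t$, the map $u\mapsto U(t)$ is a linear bijection onto the space of all matrices of this size. We claim that a general $u$ has the following two properties.
\begin{itemize}
\item[(G1)] No point $(t,[0:\xi:w])$ of $I_\infty$ satisfies $w+U(t)\xi=0$.
\item[(G2)] For no $i$ does a fibre of $\pi$ contain $M$ points with pairwise different values of $\theta_i$.
\end{itemize}
For (G1), fix a point of $I_\infty$. If $\xi=0$, then $w\ne0$ and no $u$ satisfies the equation. If $\xi\ne0$, the equation imposes $\rho+1$ independent affine conditions on $u$. Since $\dim I_\infty\le\rho$, the tuples $u$ that violate (G1) lie in a proper closed subset.

For (G2), the $M$-tuples of points of $I$ with a common $t$ form a set of dimension at most $1+M\rho$. Fix such a tuple whose values $\theta_i^{(1)},\ldots,\theta_i^{(M)}$ are pairwise different. The Cauchy matrix $\bigl(1/(\theta_i^{(l)}-c)\bigr)_{l,\,c}$ is invertible, so the vectors $\varphi(\theta^{(l)})$ are linearly independent. Equality of the $M$ images under $\pi$ therefore imposes $(M-1)(\rho+1)$ independent affine conditions on $u$. Since
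\[
(M-1)(\rho+1)-(1+M\rho)=M-\rho-2=1>0,
\]
the tuples $u$ that violate (G2) also lie in a proper closed subset.

Thus some $u$ with rational coefficients satisfies (G1) and (G2). Both conditions are first-order statements about algebraically closed fields. So we can find such a $u$ by search, and the conditions then hold over every algebraically closed field of characteristic zero.

\emph{Step 3: the equation.}
By (G1), the formula $(t,[\eta:\xi:w])\mapsto(t,[\eta:w+U(t)\xi])$ defines a morphism $\bar I\to\A^1\times\PP^{\rho+1}$. It is proper, and the preimage of $\{\eta\ne0\}$ is $I$. So $\pi$ is a proper morphism of affine varieties, and hence finite. Its image is closed and irreducible of dimension $\rho+1$ in $\A^{\rho+2}$. It is therefore a hypersurface $F=0$, and we can compute $F$ with integer coefficients. This $F$ gives the equation \eqref{ade}.

To prove (a), let $R$ and $\theta$ be as stated. Then $\theta\in V'$, because the elements of $C$ are negative. For all but finitely many $t$, the point $(t,\theta,R(t),\ldots,R(t+\rho))$ lies in $I^\circ$. Hence $P=R+W(\cdot,\theta)\in\Q[x]$ solves \eqref{ade}.

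\emph{Step 4: the parameters are constant.}
To prove (b), let $P\in K[x]$ solve \eqref{ade}. The curve $\{(t,P(t),\ldots,P(t+\rho))\}$ lies in $\pi(I)$. As $\pi$ is finite, some irreducible closed curve $\Gamma\subseteq I$ maps onto it, and $\Gamma$ is finite over the $t$-line. Points of $\Gamma$ with the same $t$ lie in the same fibre of $\pi$.

Suppose that some $\theta_i$ is not constant on $\Gamma$. Let $\bar\Gamma$ be the smooth projective model of $\Gamma$. By finiteness, every point of $\bar\Gamma$ with $t\ne\infty$ lies over a point of $\Gamma$, so that $\theta_i\notin C$ there. But $\theta_i\colon\bar\Gamma\to\PP^1$ is surjective. Hence each of the $M$ values in $C$ is taken at a point with $t=\infty$.

The image of $(t,\theta_i)\colon\bar\Gamma\to\PP^1\times\PP^1$ is an irreducible curve that dominates the first factor. It has at least $M$ points over $t=\infty$, so its degree over that factor is at least $M$. In characteristic zero it then has at least $M$ points over a general $t$. These come from points of $\Gamma$ in one fibre of $\pi$ with different values of $\theta_i$, contrary to (G2).

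So $\theta$ is constant on $\Gamma$. Put $R=P-W(\cdot,\theta)\in K[x]$. On $\Gamma$ we have $w_j=R(t+j)$, and $t$ takes every value in $K$. By \eqref{window} with $j=0$, the polynomial $R$ solves \eqref{par}.
\end{proof}

\section{Solvability by Order}\label{orders}

\subsection{Order three is undecidable}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{elimthm} to \eqref{lin}, with $V=\A^2$ and $\theta=(n,h)$. We obtain an equation of order at most three. If $D$ has a zero in $\N^r$, then parts (a) of Proposition \ref{twopar} and Theorem \ref{elimthm} give a solution in $\Q[x]\subseteq K[x]$. Conversely, a solution in $K[x]$ is also a solution over the algebraic closure of $K$. Parts (b) of the same two statements then give a zero of $D$.
\end{proof}

\begin{cor}
Let $K$ be any field of characteristic zero.
\begin{itemize}
\item[(a)] It is undecidable whether an equation of order at most three has a solution in $K[x]$.
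\item[(b)] There is no computable function $B$ such that every equation $F$ of order at most three that is solvable in $K[x]$ has a solution of degree at most $B(F)$.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from the undecidability of Hilbert's tenth problem. Suppose that $B$ exists, and let $F$ come from $D$ by Theorem \ref{main}. Then $D$ has a zero in $\N^r$ if and only if $F$ has a solution of degree at most $B(F)$ over the algebraic closure of $K$. This last statement is a first-order sentence, so it is decidable, which is a contradiction.
\end{proof}

\subsection{Order one is decidable}

The following argument is classical; compare \cite{SE14,VZ19}. We include it to complete the picture.

\begin{prop}
For equations of order at most one, the degrees of the polynomial solutions have a computable bound. Solvability in $\R[x]$ and in $\C[x]$ is therefore decidable.
\end{prop}

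\begin{proof}
Write the equation as $\sum c_{ijl}\,x^iP^j(\Delta P)^l=0$, keeping only nonzero coefficients. Let $J$ be the largest value of $j+l$, and let $\mu$ be the largest value of $i-l$ among the terms with $j+l=J$. If $P$ has degree $d\ge1$ and leading coefficient $\ell$, then the term $(i,j,l)$ has degree $i-l+d(j+l)$ and leading coefficient $c_{ijl}\ell^{j+l}d^l$. For $d>2\deg F$, the terms of highest degree are those with $j+l=J$ and $i-l=\mu$. So $d$ is then a root of the nonzero polynomial $\sum_l c_{\mu+l,\,J-l,\,l}\,d^l$. For bounded $d$, solvability is a first-order sentence.
\end{proof}

\subsection{Order two and integer points on curves}

\begin{prop}
From an absolutely irreducible $g\in\Z[u,v]$ one can compute an equation of order at most two such that, for every field $K$ of characteristic zero, it has a solution in $K[x]$ if and only if $g$ has a zero in $\N^2$.
\end{prop}

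\begin{proof}
Let $V$ be the curve $g=0$. With $y=1+xR(x)$, consider
\[
(x+1)^2\,y(x+1)=(x+1+u)(x+1+v)\,y(x).
\]
If $u,v\in\N$, then $y=\binom{x+u}{u}\binom{x+v}{v}$ is a solution of the required form. Conversely, given a polynomial solution, Lemma \ref{roots} with $\xi=1+u$ and $\xi=1+v$ shows that $u,v\in\N$. Now apply Theorem \ref{elimthm} with $k=1$.
\end{proof}

The search for integer zeros of an arbitrary $g\in\Z[u,v]$ reduces to this case. One factors $g$ over $\Q$ and changes the signs of the unknowns. An irreducible factor that is not absolutely irreducible has only finitely many rational zeros, and they can be computed. So an algorithm for order two would solve Hilbert's tenth problem in two unknowns, which to our knowledge is open.

\subsection{Recurrences generated by type checking}

Every equation \eqref{ade} occurs as a typing constraint in the system of \cite{SEK09}, when annotations range over $\Q[n]$. Write $F=F^+-F^-$, where both parts have nonnegative coefficients. The functions $\mathsf{append}$, $\mathsf{copyfirst}$ and $\mathsf{sqdiffaux}$ of that paper have size polynomials $n+m$, $nm$ and $(n-m)^2$.

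Let $f$ act on integer lists, with an unknown size polynomial $P$. Calling $f$ on $l$ with $j$ elements prepended gives size $P(n+j)$. So we can build expressions $L^\pm$ of sizes $F^\pm(n,P(n),\ldots,P(n+\rho))$. Checking the definition
\[
f(l)=\mathsf{append}\bigl(f(l),\ \mathsf{sqdiffaux}(L^+,L^-)\bigr)
\]
then produces the identity $P(n)=P(n)+F(n,P(n),\ldots,P(n+\rho))^2$.

Thus no solver can handle all the recurrences that the typing rules produce, even with one unknown polynomial in one variable and four consecutive values. This $f$ does not terminate, so the remark concerns the recurrences and makes no claim about total programs.

\section{Conclusion and Further Work}\label{concl}

The existence of a polynomial solution of a single algebraic difference equation is undecidable from order three on, over every field of characteristic zero. The degree bounds of \cite{SE14,SE21} therefore cannot be extended to all equations with polynomial coefficients. Some restriction on the equation is necessary, and it must exclude certain equations of order three.

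\subsection{Further work}

We have not settled order two. Deciding it is at least as hard as deciding whether a plane curve has an integer point. Our undecidability proof does not reach it, because it needs one parameter for the code and another for the congruence.

The equations we construct have coefficients that depend on $x$, and their solutions have rational coefficients but need not be integer-valued. We have not determined the least undecidable order for equations with constant coefficients, or for integer-valued solutions.

Finally, our reduction relies on the initial values of the solution being unknown. We do not know whether one can decide if a sequence, given by an explicit polynomial recurrence and its initial values, is a polynomial.

\begin{thebibliography}{99}

\bibitem{Abr89} S.~A. Abramov. Problems in computer algebra that are connected with a search for polynomial solutions of linear differential and difference equations. \emph{Moscow Univ. Comput. Math. Cybernet.} 3, 1989.

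\bibitem{Abr10} S.~A. Abramov. On an undecidable problem related to difference equations with parameters. \emph{Programming and Computer Software} 36, 2010.

\bibitem{AP12} S.~A. Abramov and M.~Petkov\v{s}ek. On polynomial solutions of linear partial differential and ($q$-)difference equations. In \emph{Computer Algebra in Scientific Computing}, 2012.

\bibitem{DL84} J.~Denef and L.~Lipshitz. Power series solutions of algebraic differential equations. \emph{Math. Ann.} 267, 1984.

\bibitem{FGH08} R.~Feng, X.-S. Gao and Z.~Huang. Rational solutions of ordinary difference equations. \emph{J. Symbolic Comput.} 43, 2008.

\bibitem{Jon82} J.~P. Jones. Universal Diophantine equation. \emph{J. Symbolic Logic} 47, 1982.

\bibitem{Kum52} E.~E. Kummer. \"Uber die Erg\"anzungss\"atze zu den allgemeinen Reciprocit\"atsgesetzen. \emph{J. Reine Angew. Math.} 44, 1852.

\bibitem{Mat93} Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

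\bibitem{Pet92} M.~Petkov\v{s}ek. Hypergeometric solutions of linear recurrences with polynomial coefficients. \emph{J. Symbolic Comput.} 14, 1992.

\bibitem{PSW19} G.~Pogudin, T.~Scanlon and M.~Wibmer. Solving difference equations in sequences: universality and undecidability. arXiv:1909.03239, 2019.

\bibitem{SE14} O.~Shkaravska and M.~van Eekelen. Univariate polynomial solutions of algebraic difference equations. \emph{J. Symbolic Comput.} 60, 2014.

\bibitem{SE21} O.~Shkaravska and M.~van Eekelen. Polynomial solutions of algebraic difference equations and homogeneous symmetric polynomials. \emph{J. Symbolic Comput.} 103, 2021.

\bibitem{SEK09} O.~Shkaravska, M.~van Eekelen and R.~van Kesteren. Polynomial size analysis of first-order shapely functions. \emph{Logical Methods in Computer Science} 5(2:10), 2009.

\bibitem{VZ19} T.~N. Vo and Y.~Zhang. Rational solutions of first-order algebraic ordinary difference equations. arXiv:1901.11048, 2019.

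\end{thebibliography}

\end{document}
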